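\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corol}[subsection]{Corollary}
\newtheorem{defin}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\underline{\mathrm{hom}}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\WBimod}{\mathrm{WBimod}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}

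\begin{document}

\title{Delooping of mapping spaces in all opetopic dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the double delooping theorem of Dwyer--Hess and Turchin to an $n$-fold delooping for the $n$-th iterate of the Baez--Dolan plus construction, for every $n$. The result is a fibration sequence with an explicit base, and it needs no reducedness hypothesis. The same argument gives a delooping for every coloured operad which maps to the little cubes.

As an application we describe the spaces of long knots $\mathbb R^m\to\mathbb R^d$ modulo immersions, $d\ge m+3$, as homotopy limits over categories of opetopes. We deloop them $m+1$ times by mapping spaces between algebras of a polynomial monad.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\part{Boundaries and homotopy theory}

\section{Introduction}

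A non-symmetric operad $\Oo$ with a map from the terminal operad $Ass$ determines a cosimplicial space $\Oo^\bullet$. Dwyer and Hess \cite{DH} and Turchin \cite{Tur} proved that
\begin{equation}\label{DHT}
\holim_\Delta \Oo^\bullet\sim\Omega^2\Map_{\mathrm{NOp}}(Ass,\Oo)
\end{equation}
when $\Oo_0$ and $\Oo_1$ are contractible. Together with Sinha's model \cite{Sin}, this deloops the space of long knots modulo immersions twice. Batanin and De Leger \cite{BDL} derived (\ref{DHT}) from two fibration sequences, using the homotopy theory of polynomial monads.

The monad for non-symmetric operads is the term $T_2$ of the \emph{opetopic sequence}
\[
T_0=Id,\qquad T_{m+1}=T_m^+,
\]
where $(-)^+$ is the plus construction \cite{BD,KJBM}. The colours of $T_j$ are the $j$-dimensional opetopes. Call a $T_n$-algebra $\Oo$ \emph{multiplicative} if it is equipped with a map from the terminal algebra $1$. It then determines a diagram $\Oo^\bullet$ on the twisted arrow category $\Tw(T_{n-1})$. This category is $\Delta$ for $n=2$ and the planar dendroidal category for $n=3$. One expects an equivalence
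\begin{equation}\label{guess}
\holim_{\Tw(T_{n-1})}\Oo^\bullet\sim\Omega^n\Map_{\Alg_{T_n}}(1,\Oo)
\end{equation}
under suitable conditions. De Leger and Grego \cite{DLG} asked for such deloopings along the whole sequence. For every $n$ they obtained two deloopings, with values in intermediate categories of bimodules. They reached (\ref{guess}) for $n=3$, under a hypothesis which includes the existence of certain retractions.

Our main theorem covers all $n$ and all $\Oo$. An operation of $T_{n-1}$ is a pasting diagram of opetopes. For an opetope $c$ of dimension $j\le n-2$, let $\Oo\langle c\rangle$ be the homotopy limit of $\Oo^\bullet$ over the pasting diagrams with a marked cell of shape $c$ (see Section \ref{sec:opetopic}). For $j=n-1$ let $\Oo\langle c\rangle$ be the component of $\Oo$ at the unit operation $1_c$.

\begin{theorem}\label{A}
For every $n\ge2$ and every multiplicative $T_n$-algebra $\Oo$ there is a natural fibration sequence
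\[
\Omega^n\Map_{\Alg_{T_n}}(1,\Oo)\to\holim_{\Tw(T_{n-1})}\Oo^\bullet\to R(\Oo).
\]
The base is the top of a tower $R(\Oo)=R_n\to\dots\to R_0=1$. The fibre of $R_{j+1}\to R_j$ over the base point is $\prod_c\Omega^j\Oo\langle c\rangle$, where $c$ runs over the $j$-dimensional opetopes. If all the spaces $\Oo\langle c\rangle$ are contractible, then (\ref{guess}) holds.
\end{theorem}

For $n=2$ the spaces $\Oo\langle c\rangle$ are $\Oo_0$ and $\Oo_1$. For every $n\ge3$ the literal analogue of (\ref{DHT}) is false: contractibility on the trees with at most one vertex does not imply (\ref{guess}) (Proposition \ref{counter}).

There is a second generalisation of (\ref{DHT}), in which $Ass$ is replaced by the little cubes operad $\Cc_m$. Ducoulombier and Turchin \cite{DT} proved that $\Map_{\WBimod}(\Cc_m,M)\sim\Omega^m\Map_{\Bimod}(\Cc_m,M)$ for a $\Cc_m$-bimodule $M$ under $\Cc_m$ with $M(0)=1$. De Leger \cite{DL26} has recently approached this theorem through polynomial $2$-monads. We replace $\Cc_m$ by any operad over it and remove the condition on $M(0)$.

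\begin{theorem}\label{B}
Let $P$ be the realisation of a $\Sigma$-free coloured simplicial operad, with a map to $\Cc_m$, $m\ge1$. Let $\partial P$ be the weak $P$-bimodule of pairs consisting of an operation and a point of the unit cube outside its open little cubes. For every $P$-bimodule $M$ under $P$ there is a natural fibration sequence
\[
\Omega^m\Map_{\Bimod_P}(P,M)\to\Map_{\WBimod_P}(P,M)\to\Map_{\WBimod_P}(\partial P,M).
\]
If $P=|\mathrm{Sing}\,\Cc_m|$, the base is equivalent to $M(0)$.
\end{theorem}

De Leger and Grego also asked how the two generalisations are related, and whether theirs has an analogue of Sinha's model. We construct a map of $\infty$-operads from $T_m$ to the little $m$-cubes and prove two cofinality theorems for it. They give (\ref{guess}) for all algebras which come from reduced symmetric operads under $\Cc_{n-1}$. In particular we obtain the following.

\begin{theorem}\label{C}
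Let $m\ge1$ and $d\ge m+3$. Let $\Oo$ be the $T_{m+1}$-algebra whose component at $b$ is the space of configurations of little $d$-cubes labelled by the inputs of $b$. Then
\[
\overline{Emb}(\mathbb R^m,\mathbb R^d)\sim\holim_{\Tw(T_m)}\Oo^\bullet\sim\Omega^{m+1}\Map_{\Alg_{T_{m+1}}}(1,\Oo),
\]
where the left side is the space of long embeddings modulo immersions.
\end{theorem}

The idea behind Theorems \ref{A} and \ref{B} can be seen in a monoid. Loops $\gamma$ at $a$ and $\delta$ at $b$ have a pointwise product, which is a loop at $ab$. By the Eckmann--Hilton argument it is homotopic to the concatenation of $\gamma b$ and $a\delta$. The second formula never multiplies two varying elements, so it makes sense in a bimodule. We show that this survives for any operad which can pinch a sphere coherently, and that the plus construction raises the dimension of the sphere by one.

The paper is organised as follows. Section 2 fixes notation. Section 3 proves a formal delooping theorem, and Section 4 deduces Theorem \ref{B}. Section 5 introduces boundaries of polynomial monads. In Part II, Section 6 proves Theorem \ref{A}, Sections 7 and 8 contain the cofinality theorems, and Section 9 proves Theorem \ref{C}.

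\medskip
\noindent\emph{Related work.} Theorem \ref{B} is an unstable relative of the fibre sequences of Francis \cite{Fra} and Lurie \cite{HA} for $E_m$-algebras, and of Hoang \cite{Ho1} for the cotangent complex of the $E_m$-operad. The coalgebra structure on a sphere is classical; see \cite{MW}. Our boundaries are modelled on the extension spaces of Lurie's coherent operads \cite[\S3.3.1]{HA}. That the plus construction adds a dimension appears, for condensations, in \cite{BBlat,DL25}. The delooping of $\overline{Emb}(\mathbb R^m,\mathbb R^d)$ by maps of symmetric operads is due to Boavida de Brito and Weiss \cite{BW}; what is new in Theorem \ref{C} is the opetopic form. We do not treat the truncated towers or the general coherent operads of \cite{DT}.

\section{Polynomial monads and twisted arrow categories}

Spaces are compactly generated, and categories of algebras carry the projective model structures \cite{BM}. We write $\Map$ for derived mapping spaces and $\Hom$ for strict ones. Terminal objects are denoted by $1$. The cone on $Z$ is $CZ$, and $C\emptyset$ is a point.

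A finitary polynomial monad $T$ is the same as a $\Sigma$-free coloured operad in sets \cite{BB}. An operation $b$ has a finite coloured set of inputs $\inp(b)$ and a target colour $t(b)$. The unit of colour $c$ is $1_c$. A \emph{$T$-tree} is a rooted tree whose edges carry colours and whose vertices carry operations, compatibly.

The colours of $T^+$ are the operations of $T$, and its operations are the $T$-trees. The inputs of a tree $\tau$ are its vertices, and its target $t\tau$ is its composite in $T$. Composition substitutes trees into vertices. The unit $1_b$ is the corolla decorated by $b$. We write $\eta_c$ for the single edge of colour $c$, so that $t\eta_c=1_c$. Algebras of $T^+$ are called \emph{$T$-operads}. They are the operads over $T$ with the same colours, $\Oo_b$ being the fibre over $b$.

We use two kinds of operads: symmetric coloured operads and $T$-operads. In both settings there are collections, the composition product $\circ$, bimodules, and weak (or infinitesimal) bimodules \cite{BDL,DT}. A weak $P$-bimodule has a right action and partial left actions $p\circ_i y$. Weak bimodules are diagrams on a topological category whose morphism spaces are sums of products of components of $P$. A \emph{pointed} bimodule is a bimodule map $\alpha:P\to M$. It makes $M$ a weak bimodule under $P$, with $p\circ_iy=p(\alpha1,\dots,y,\dots,\alpha1)$.

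Call $P$ \emph{good} if it is the realisation of a simplicial operad, assumed $\Sigma$-free in the symmetric setting. The bar construction $B_k=P^{\circ(k+2)}$ then realises to a cofibrant replacement of the bimodule $P$, so
\begin{equation}\label{bar}
\Map_{\Bimod_P}(P,M)\sim\mathrm{Tot}\,\Hom(P^{\circ\bullet},M).
\end{equation}
Restriction along a weak equivalence of good operads preserves (\ref{bar}) and is a Quillen equivalence on weak bimodules.

The \emph{standard resolution} $\widetilde T$ is the realisation of the simplicial $T$-operad $\widetilde T_k=(T^+)^{k+1}(1)$. It is cofibrant and has contractible components \cite{BB}.

Weak bimodules over the terminal $T$-operad are diagrams on the \emph{twisted arrow category} $\Tw(T)$. Its objects are the operations of $T$. A morphism $b\to b'$ is a decomposition
\[
b'=a\circ_i b\bigl((a_e)_{e\in\inp(b)}\bigr).
\]
In particular a multiplicative $T$-operad $1\to\Oo$ gives a diagram of pointed spaces $\Oo^\bullet$ on $\Tw(T)$.

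A morphism $\sigma\to\tau$ of $\Tw(T^+)$ substitutes trees into the vertices of $\sigma$ and includes the result as a subtree of $\tau$. Call it \emph{active} if this subtree is all of $\tau$. Composing the parts of $\tau$ below and above the subtree defines a functor $t:\Tw(T^+)\to\Tw(T)$. The next lemma is a form of the localisation theorems of Walde \cite{Wal} and Burkin \cite{Bur}.

\begin{lemma}\label{tlemma}
For every diagram $W$ on $\Tw(T)$ the counit $\mathbb Lt_!t^*W\to W$ is a weak equivalence. Hence $t^*$ preserves derived mapping spaces, each $t/b$ is contractible, and $t$ is a weak equivalence on nerves.
\end{lemma}

\begin{proof}
Let $A_b$ be the category of trees with composite $b$ and active morphisms. It has the initial object $1_b$. Consider $A_b\to t/b$, $\sigma\mapsto(\sigma,id)$.

Given $(\tau,g)$ in $t/b$ with $g=(a,i,(a_e))$, graft the corollas $a_e$ on the leaves of $\tau$, and graft the result on the input $i$ of the corolla $a$. Call this tree $\tau'$. A morphism $(\tau,g)\to(\sigma,id)$ is exactly an active morphism $\tau'\to\sigma$. So our functor is a right adjoint, and homotopy colimits over $t/b$ can be computed over $A_b$. There $t^*W$ is constant with value $W(b)$. The contractibility of $t/b$ is the case $W=1$, and the last claim is Quillen's Theorem A.
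\end{proof}

\section{Formal delooping theorem}

Let $P$ be a good operad of either kind. For an operation $p$ we write $c_i$ for its input colours and $c$ for its target.

\begin{defin}
A \emph{$P$-space} is a family of cofibrant pointed spaces $X_c$, together with pointed maps $p_i^*:X_c\to X_{c_i}$ for $i\in\inp(p)$. These depend continuously and equivariantly on $p$ and satisfy
\[
1^*=id,\qquad p(q_1,\dots,q_k)^*_{(i,j)}=(q_i)_j^*\circ p_i^*.
\]
It is a \emph{coalgebra} if the resulting map $p^*:X_c\to\prod_iX_{c_i}$ always lands in $\bigvee_iX_{c_i}$.
\end{defin}

A pointed space $F$ gives a \emph{constant} $P$-space, with all $p_i^*=id$. Two $P$-spaces are \emph{equivalent} if they are joined by a zigzag of levelwise weak equivalences of $P$-spaces. The intermediate terms need not be coalgebras.

A coalgebra $X$ defines a weak bimodule under $P$,
\[
K_X=\Bigl\{(q,y)\ :\ q\in P,\ y\in\bigvee_{i\in\inp(q)}X_{c_i}\Bigr\}.
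\]
The left action includes a wedge into a larger wedge. The right action of $p$ at the input $i$ applies $p^*$ to the $i$-th summand.

\begin{theorem}[Formal delooping theorem]\label{formal}
Let $X$ be a $P$-coalgebra which is equivalent to the constant $P$-space $F$. For every pointed bimodule $M$ there is a natural weak equivalence
\[
\Map_*\bigl(F,\Map_{\Bimod_P}(P,M)\bigr)\sim\Map_{P/\WBimod_P}(K_X,M).
\]
\end{theorem}

\begin{proof}
Let $Q=|B_\bullet|\to P$ be the bar resolution.

\emph{Step 1.} For any $P$-space $Y$, let $M^Y$ be the collection of unpointed maps from $Y_c$ to the components of $M$ with target $c$. It is a bimodule, with pointwise right action and with
\[
p(g_1,\dots,g_k)(y)=p\bigl(g_1(p_1^*y),\dots,g_k(p_k^*y)\bigr).
\]
Evaluation at the base point is a fibration of bimodules $M^Y\to M$. Let $H(Y)$ be the fibre of $\Hom(Q,M^Y)\to\Hom(Q,M)$ over $Q\to P\to M$. The functor $H$ preserves weak equivalences, and $H(F)=\Map_*(F,\Hom(Q,M))$. So the left side of the theorem is equivalent to
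\[
H(X)=\Hom_{\Bimod_P/P}(Q,\,P\times_MM^X).
\]

\emph{Step 2.} For a weak bimodule $\alpha:P\to N$ under $P$ put
\[
RN=\{(q,g)\ :\ q\in P,\ g:X_{t(q)}\to N,\ g(*)=\alpha q\}.
\]
The right action is pointwise. The left action is
\[
p\bigl((q_1,g_1),\dots,(q_k,g_k)\bigr)=\bigl(p(q_1,\dots,q_k),g\bigr),
\]
where
\[
g(x)=p(q_1,\dots,q_{i-1},1,q_{i+1},\dots,q_k)\circ_ig_i(p_i^*x)\quad\text{if }p_j^*x=*\text{ for all }j\ne i.
\]
For $k=0$ the map $g$ is constant. Since $X$ is a coalgebra, these closed conditions on $(p,x)$ cover all cases. On their overlaps every formula gives $\alpha p(q_1,\dots,q_k)$, so $g$ is continuous. In an iterated composite at most one argument is evaluated away from the base point. The bimodule axioms for $RN$ therefore follow from the weak bimodule axioms for $N$.

We obtain a functor $R:P/\WBimod_P\to\Bimod_P/P$. It preserves cotensors, and it preserves fibrations and trivial fibrations because the $X_c$ are cofibrant. Comparing formulas shows that $RM=P\times_MM^X$ as bimodules.

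\emph{Step 3.} The left action on $RN$ uses only the partial left actions on $N$. So the same formula defines a functor $R'$ from weak left modules under $P$ to left modules over $P$.

Write $P\circ_{(1)}W$ for the free weak left module on a collection $W$; it consists of the formal composites $p\circ_iw$. Write $W\times X$ for the collection obtained by multiplying the components of target $c$ by $X_c$. For $W$ over $P$, a map $W\to RN$ over $P$ is a map $W\times X\to N$ with prescribed restriction to $W\times\{*\}$. Hence the left adjoint of $R'$ is given on free modules by
\begin{equation}\label{free}
L'(P\circ W)=P\amalg_{P\circ_{(1)}W}P\circ_{(1)}(W\times X).
\end{equation}
The free weak bimodule on $V$ is $P\circ_{(1)}(V\circ P)$, and $(V\times X)\circ P=(V\circ P)\times X$. So the left adjoint $L$ of $R$ is given on $P\circ V\circ P$ by (\ref{free}) with $W=V\circ P$. Both adjoints extend to all objects by reflexive coequalisers. We have shown that the natural comparison map $L'B\to LB$ of underlying collections is an isomorphism whenever $B$ is a free bimodule.

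\emph{Step 4.} By adjunction $H(X)=\Hom_{P/\WBimod_P}(LQ,M)$, and $LQ$ is cofibrant. It remains to identify $LQ=|LB_\bullet|$ with $K_X$.

As a left module, $P$ is free on the unit collection, so (\ref{free}) gives $L'P=K_X$. The unit of this adjunction is
\[
P\to RK_X,\qquad q\mapsto\bigl(q,\ x\mapsto(q,q^*x)\bigr).
\]
It also respects the right action. It therefore induces a map $LQ\to K_X$ of weak bimodules under $P$. By Step 3, the underlying map of collections is the realisation of $L'B_\bullet\to L'P$.

The augmented simplicial object $B_\bullet\to P$ has extra degeneracies in left modules over $P$, given by inserting the unit at the right end. The functor $L'$ preserves them. Hence $LQ\to K_X$ is a weak equivalence.
\end{proof}

\section{Operads over the little cubes}

Let $f:P\to\Cc_m$ be as in Theorem \ref{B}, and write $f(p)_i:I^m\to I^m$ for the $i$-th little cube of $f(p)$. The collection $D=P\times I^m$ is a weak bimodule with
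\[
(q,z)\circ_ip=(q\circ_ip,z),\qquad p\circ_i(q,z)=(p\circ_iq,f(p)_i(z)).
\]
The pairs $(q,z)$ with $z$ outside the open little cubes of $f(q)$ form the weak sub-bimodule $\partial P$.

\begin{proof}[Proof of Theorem \ref{B}]
Let $X_c=S^m=I^m/\partial I^m$. For a little cube $g$ let $g^*:S^m\to S^m$ be the collapse onto $g$. The maps $p_i^*=(f(p)_i)^*$ make $X$ a coalgebra.

The monoid $G=\Cc_m(1)$ is contractible. Make $Y=S^m\wedge G_+$ a $P$-space by $p_i^*(x,g)=(x,g\circ f(p)_i)$. The maps $(x,g)\mapsto g^*x$ and $(x,g)\mapsto x$ are weak equivalences of $P$-spaces, from $Y$ to $X$ and from $Y$ to the constant $P$-space $S^m$. So Theorem \ref{formal} applies with $F=S^m$.

The weak bimodule $K_X$ is the pushout of $P\leftarrow\partial P\to D$. Radial deformation inside the little cubes shows that $\partial P\subset D$ is levelwise a closed Hurewicz cofibration, so this is a homotopy pushout. Since $D\to P$ is a weak equivalence, mapping into $M$ gives the fibration sequence.

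Let $P=|\mathrm{Sing}\,\Cc_m|$. The free weak bimodule on a point in arity $0$ is $k\mapsto P(k+1)$. It maps to $\partial P$ by replacing the last cube with its centre. Both sides are compatibly equivalent to the configuration space of $k+1$ points, so this map is a weak equivalence. Hence $\Map_{\WBimod_P}(\partial P,M)\sim M(0)$.
\end{proof}

Let $\Op$ be the category of operads with varying sets of colours. For a map $P\to Q$ of simplicial operads with $P$ $\Sigma$-free, Hoang \cite[Theorem 1.4 and Remark 1.5]{Ho2} proves that $\Omega^2\Map_{\Op}(P,Q)\sim\Omega\Map_{\Bimod_P}(P,Q)$, extending \cite{DH,Duc}. This gives:

\begin{corol}\label{cubescor}
For $P$ as in Theorem \ref{B} and any map of operads $P\to Q$ there is a fibration sequence
\[
\Omega^{m+1}\Map_{\Op}(P,Q)\to\Map_{\WBimod_P}(P,Q)\to\Map_{\WBimod_P}(\partial P,Q).
\]
\end{corol}

\section{Boundaries of polynomial monads}

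A \emph{flag} of an operation $b$ of $T$ is one of its inputs or its output. A flag $x$ of colour $c$ gives a morphism $\iota_x:1_c\to b$ in $\Tw(T)$, namely the decomposition $b=b\circ_x1_c$ or $b=1_c(b)$. For a diagram $Z$ on $\Tw(T)$ put $Z_c=Z(1_c)$. To \emph{cap} the flag $x$ is to attach $CZ_c$ to $Z(b)$ along $Z(\iota_x)$.

\begin{defin}
A \emph{boundary of dimension $m$} on $T$ is the realisation $Z$ of a diagram of simplicial sets on $\Tw(T)$ such that
\begin{enumerate}
\item $Z_c\sim S^{m-1}$ for every colour $c$;
\item for every operation $b$, capping all flags of $b$ but one makes $Z(b)$ contractible.
\end{enumerate}
\end{defin}

One should picture $Z(b)$ as an $m$-sphere with one hole for each flag.

\begin{lemma}\label{trivial}
Suppose that $\Tw(T)$ has contractible nerve. Then every $\widetilde T$-space whose structure maps are weak equivalences is equivalent to a constant one.
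\end{lemma}

\begin{proof}
For an operad $P$ in sets, let $U(P)$ be the category on its colours generated by arrows $[p,i]:c_i\to c$, subject to
\[
[1,1]=id,\qquad [p(q_1,\dots,q_k),(i,j)]=[p,i]\,[q_i,j].
\]
Then $\widetilde T$-spaces are contravariant diagrams on the topological category $U=|U(\widetilde T_\bullet)|$. We claim that $BU$ is contractible.

Regard each $\widetilde T_k$ as a polynomial monad over $T$. There is a functor $\omega:\Tw(\widetilde T_k)\to U(\widetilde T_k)$, natural in $k$. It sends an operation to its target and a morphism $(a,i,(a_e))$ to $[a,i]$.

The operad $\widetilde T_k$ is free. So $\Tw(\widetilde T_k)$ is a category of decorated trees and inclusions of subtrees, and $U(\widetilde T_k)$ is the free category on the generating operations with a marked input. An object of $\omega/c$ is thus a tree $b$ together with a path $\gamma$ from its root colour to $c$. View $\gamma$ as a tree with a marked leaf and graft $b$ on that leaf. We get natural morphisms
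\[
(b,\gamma)\to(\gamma\circ b,id)\leftarrow(1_c,id).
\]
Hence $\omega/c$ is contractible, and $\omega$ is a weak equivalence on nerves.

For each $l$, the fibres of $N_l\Tw(\widetilde T_\bullet)\to N_l\Tw(T)$ are finite products of components of $\widetilde T_\bullet$, so they are contractible. Taking diagonals gives $BU\sim N\Tw(T)\sim1$.

Now let $X$ be as in the statement. The pointed bar construction gives maps of diagrams
\[
X\leftarrow B(X,U,U)\to B(X,U,1).
\]
The first is a weak equivalence, and the target of the second is constant. Since $X$ inverts all arrows, $X_c$ is the homotopy fibre of $\hocolim X\to BU$. As $BU$ is contractible, the second map is a weak equivalence too.
\end{proof}

\begin{theorem}\label{bimodthm}
Let $Z$ be a boundary of dimension $m\ge1$ on $T$, and suppose that $\Tw(T)$ has contractible nerve. For every pointed bimodule $M$ over the terminal $T$-operad there is a natural fibration sequence
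\[
\Omega^m\Map_{\Bimod}(1,M)\to\holim_{\Tw(T)}M\to\Map(Z,M).
\]
\end{theorem}

\begin{proof}
Let $D(b)$ be $Z(b)$ with all inputs capped; it is contractible. For $b$ with target $c$, let $\mathcal F_b$ be the space of maps $CZ_c\to D(b)$ which extend the map $Z_c\to Z(b)$ of the output flag. It is a fibre of the fibration $\Hom(CZ_c,D(b))\to\Hom(Z_c,D(b))$ between contractible spaces, so it is contractible.

There is a map $D(b)\to D(a\circ_ib)$, given by the functoriality of $Z$ and the identity on caps. An element $e\in\mathcal F_a$ also gives a map $D(b)\to D(b\circ_ia)$. It is induced by $Z$ on $Z(b)$, it is the identity on the caps other than $i$, and on the cap $i$ it is the composite
\[
CZ_{c_i}\xrightarrow{\ e\ }D(a)\to D(b\circ_ia).
\]
These pieces agree because the morphisms $1_{c_i}\to b\to b\circ_ia$ and $1_{c_i}\to a\to b\circ_ia$ coincide.

Postcomposition with these maps makes $\mathcal F$ a $T$-operad, whose units are the identities of $CZ_c=D(1_c)$. The same maps make $D$ a weak $\mathcal F$-bimodule containing $Z$. Since $\widetilde T$ is cofibrant, we can choose a map $\widetilde T\to\mathcal F$.

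Put $X_c=CZ_c/Z_c\sim S^m$. An element $e\in\mathcal F_b$ induces a map $X_c\to D(b)/Z(b)=\bigvee_iX_{c_i}$, so $X$ is a $\widetilde T$-coalgebra.

Let $D_i\subset D(b)$ be $Z(b)$ with all inputs but $i$ capped. By axiom (2) the map $Z_c\to D_i$ has a contractible mapping cone, so it is a homology isomorphism. So is $e:CZ_c\to D(b)$. Hence $e_i^*:X_c\to D(b)/D_i=X_{c_i}$ is a homology isomorphism of spheres, and therefore an equivalence. By Lemma \ref{trivial}, Theorem \ref{formal} applies with $P=\widetilde T$ and $F=S^m$.

Finally, $K_X$ is the homotopy pushout of $\widetilde T\leftarrow\widetilde T\times Z\to\widetilde T\times D$, where products are taken componentwise. Map it into $M$, and use the weak equivalences $D\to1$ and $\widetilde T\to1$.
\end{proof}

We now pass from $T$ to $T^+$. An edge of colour $c$ in a $T$-tree $\tau$ is a morphism $\eta_c\to\tau$, and so gives a map $Z_c\to Z(t\tau)$. Let $Z^+(\tau)$ be $Z(t\tau)$ with a cone attached along this map for every edge of $\tau$. Equivalently, with $h_c=\Tw(T^+)(\eta_c,-)$,
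\begin{equation}\label{Zplus}
Z^+=t^*Z\ \amalg_{\coprod_ch_c\times Z_c}\ \coprod_ch_c\times CZ_c.
\end{equation}

\begin{proposition}\label{plus}
If $Z$ is a boundary of dimension $m\ge0$ on $T$, then $Z^+$ is a boundary of dimension $m+1$ on $T^+$.
\end{proposition}

\begin{proof}
The space $Z^+(1_b)$ is $Z(b)$ with all flags capped. It is obtained from a contractible complex by attaching a cone on a homotopy $(m-1)$-sphere, so it is equivalent to $S^m$.

The flags of a tree $\tau$, as an operation of $T^+$, are its vertices and its output. If $\tau=\eta_c$, the output is the only flag and $Z^+(\tau)=CZ_c$ is contractible. Suppose that $\tau$ has a vertex.

We use the following move. Let $w$ be a vertex decorated by $b$, and let $e$ be an edge at $w$. Suppose that a complex $Y$ contains $Z(t\tau)$ and the cones of all edges at $w$ except $e$. Attach the cone of $e$, and then cap $w$. This is a pushout along the inclusion $A\subset CZ^+(1_b)$, where $A$ is $Z(b)$ with all flags but $e$ capped. Both complexes are contractible, so the move preserves the homotopy type of $Y$.

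Suppose first that the output is left uncapped. Start with $Z(t\tau)$ and the cones of the leaves; this is contractible by axiom (2) for $t\tau$. Apply the move to the vertices from top to bottom, each with its outgoing edge.

Suppose next that a vertex $v$ is left uncapped. Start with the cap of the output, $CZ^+(1_{t\tau})$. It contains $Z(t\tau)$ and the cones of the leaves and the root. Apply the move to the vertices $w\ne v$ in order of decreasing distance from $v$, each with the edge pointing towards $v$.

In both cases every remaining edge is used exactly once, so we reach the required space, and it is contractible.
\end{proof}

For a boundary $Z$ on $T$, define a diagram on $\Tw(T)$ by
\begin{equation}\label{Zbar}
\overline Z=Z\ \amalg_{\coprod_c\Tw(T)(1_c,-)\times Z_c}\ \coprod_c\Tw(T)(1_c,-)\times CZ_c.
\end{equation}

\begin{theorem}[Fibration sequence theorem]\label{operadthm}
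Let $Z$ be a boundary of dimension $m\ge0$ on $T$, and suppose that $\Tw(T)$ has contractible nerve. For every multiplicative $T$-operad $\Oo$ there is a natural fibration sequence
\[
\Omega^{m+1}\Map_{\Alg_{T^+}}(1,\Oo)\to\holim_{\Tw(T)}\Oo^\bullet\to\Map(\overline Z,\Oo^\bullet).
\]
\end{theorem}

\begin{proof}
Put $M_\tau=\Oo_{t\tau}$. This is a pointed bimodule over the terminal $T^+$-operad. Its left action is the $T^+$-algebra structure of $\Oo$, and its right action consists of identity maps. Its underlying weak bimodule is $t^*\Oo^\bullet$. The cosimplicial space in (\ref{bar}) is $\Hom((T^+)^\bullet(1),\Oo)$, whose totalisation is $\Hom_{\Alg_{T^+}}(\widetilde T,\Oo)$. Hence
\[
\Map_{\Bimod}(1,M)\sim\Map_{\Alg_{T^+}}(1,\Oo).
\]

By Lemma \ref{tlemma} and Proposition \ref{plus}, Theorem \ref{bimodthm} applies to $T^+$, $Z^+$ and $M$. By Lemma \ref{tlemma} again, the total space is $\holim\Oo^\bullet$. Applying $\mathbb Lt_!$ to the homotopy pushout (\ref{Zplus}) gives (\ref{Zbar}), because $\mathbb Lt_!t^*Z\sim Z$ and $\mathbb Lt_!h_c\sim\Tw(T)(1_c,-)$. So the base is $\Map(\overline Z,\Oo^\bullet)$.
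\end{proof}

\part{Applications}

\section{The opetopic sequence}\label{sec:opetopic}

The category $\Tw(T_0)$ is a point, and $Z_0=\emptyset$ is a boundary of dimension $0$ on $T_0$. By induction, $\Tw(T_m)$ has contractible nerve and $Z_m=Z_{m-1}^+$ is a boundary of dimension $m$ on $T_m$.

Fix $n=m+1\ge2$. Let $c$ be a colour of $T_j$ with $j<m$. For an operation $b$ of $T_m$, the iterated target $t^{m-1-j}b$ is a $T_j$-tree. Let $F_c(b)$ be its set of edges of colour $c$; these are the cells of shape $c$ in the pasting diagram $b$. For $j=m$ put $F_c=\Tw(T_m)(1_c,-)$. In both cases $F_c$ is a diagram of sets on $\Tw(T_m)$, and we define
\[
\Oo\langle c\rangle=\Map(F_c,\Oo^\bullet)\sim\holim_{(b,\;x\in F_c(b))}\Oo_b.
\]
For $j=m$ this is $\Oo_{1_c}$, and for $j=m-1$ it is $\Oo_{\eta_c}$.

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{operadthm} to $T_m$ and $Z_m$. Put
\[
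Z^{(j)}=(t^{m-j})^*Z_j\quad(0\le j\le m),\qquad Z^{(m+1)}=\overline{Z_m},\qquad R_j=\Map(Z^{(j)},\Oo^\bullet).
\]
Then $Z^{(0)}=\emptyset$. By (\ref{Zplus}) and (\ref{Zbar}), $Z^{(j+1)}$ is obtained from $Z^{(j)}$ by attaching $F_c\times C(Z_j)_c$ along $F_c\times(Z_j)_c$, for each colour $c$ of $T_j$. Since $(Z_j)_c\sim S^{j-1}$, the map $R_{j+1}\to R_j$ is a homotopy pullback of
\[
\prod_c\Oo\langle c\rangle\to\prod_c\Map(S^{j-1},\Oo\langle c\rangle).
\]
This map has fibre $\prod_c\Omega^j\Oo\langle c\rangle$, and it is an equivalence if the $\Oo\langle c\rangle$ are contractible.
\end{proof}

\begin{example}
For $n=3$ the algebra $\Oo$ is a hyperoperad, indexed by planar trees. The spaces $\Oo\langle c\rangle$ are its values on the corollas, its value on the edge, and one further space. The last is the homotopy limit of $\Oo^\bullet$ over planar trees with a marked region of their complement in the disc.
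\end{example}

The conditions in dimensions $j\le n-3$ cannot simply be omitted.

\begin{proposition}\label{counter}
For every $n\ge3$ there is a multiplicative $T_n$-algebra $\Oo$, equal to a point on all trees with at most one vertex, such that
\[
\holim\Oo^\bullet\sim\mathbb Z\qquad\text{and}\qquad\Omega^n\Map_{\Alg_{T_n}}(1,\Oo)\sim1.
\]
\end{proposition}

\begin{proof}
Let $m=n-1$ and fix a colour $g$ of $T_{m-1}$. Let $\ell_k$ be the linear tree with $k$ vertices, all decorated by $1_g$, where $\ell_0=\eta_g$. The $\ell_k$ form a copy of the free monoid monad inside $T_m$. If a composite in $T_m$ equals some $\ell_k$, then all its factors lie in this copy.

It follows that restriction from $T_m$-operads to non-symmetric operads has a right adjoint $Q\mapsto\Oo$, with $\Oo_{\ell_k}=Q_k$ and $\Oo_b=1$ for all other $b$. Both adjoints preserve weak equivalences, so
\[
\Map_{\Alg_{T_n}}(1,\Oo)\sim Y:=\Map_{\mathrm{NOp}}(Ass,Q).
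\]
For the same reason $\Delta$ is a sieve in $\Tw(T_m)$. For multiplicative $Q$, the diagram $\Oo^\bullet$ is thus the homotopy right Kan extension of $Q^\bullet$, and $\holim\Oo^\bullet\sim\holim_\Delta Q^\bullet$.

Let $W=K(\mathbb Z,2)$ and take $Q_k=W^{\binom k2}$, the multiplicative operad obtained from Sinha's choose-two construction \cite{Sin}. Here $Q_0=Q_1=1$ and $Q^\bullet=\Hom_*(S^2_\bullet,W)$ with $S^2_\bullet=\Delta^2/\partial\Delta^2$. So $\holim Q^\bullet\sim\Omega^2W\sim\mathbb Z$. By (\ref{DHT}) we have $\Omega^2Y\sim\mathbb Z$, and therefore $\Omega^nY\sim1$.
\end{proof}

\section{First cofinality theorem}

From now on we use the equivalences between simplicial operads, complete dendroidal Segal spaces and Lurie's $\infty$-operads \cite{CM,HM}. We also use the fact that the simplicial algebras of a polynomial monad $T$ present the $\infty$-category $\Alg_T(\Ss)$ of its algebras in spaces \cite{PS}. Put $\Ee_m=\mathrm{Sing}\,\Cc_m$ for $m\ge1$.

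Call an $\infty$-operad \emph{special} if all its unary operations are invertible and each colour has a contractible space of nullary operations. The operad $\Ee_m$ is special.

\begin{theorem}\label{first}
There is a map of $\infty$-operads $f:T_m\to\Ee_m$ such that
\[
f^*:\Map_{\Op}(\Ee_m,Q)\to\Map_{\Op}(T_m,Q)
\]
is an equivalence for every special $Q$.
\end{theorem}

Let $A$ be a $T$-algebra under $1$. An operation $b$ and an input $i$ give a map $A_{c_i}\to A_c$, by placing base points in the other inputs. Call $A$ \emph{locally constant} if all these maps are equivalences. Let $\mathcal L(T)\subset\Alg_T(\Ss)_{1/}$ be the full subcategory of such algebras. We write $\Mon$ for monoid objects with respect to the cartesian product.

\begin{lemma}\label{lc}
There is an equivalence $\mathcal L(T^+)\simeq\Mon(\mathcal L(T))$. It sends $\Oo$ to a monoid with underlying spaces $A_c=\Oo_{1_c}$.
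\end{lemma}

\begin{proof}
Let $I$ be the set of colours of $T$. The inclusion of $I$-coloured simplicial operads into $I/\Op$ is left adjoint to restriction of colours. Both functors preserve weak equivalences and the unit is invertible. The counit at $Q$ is a weak equivalence exactly when $I\to Q$ is essentially surjective. Consequently $\Alg_{T^+}(\Ss)_{1/}$ is the $\infty$-category of $\infty$-operads $Q\to T$ with an essentially surjective section $s$.

On the other hand, monoids in $\Ss$ are the pointed $\infty$-categories whose pointing is essentially surjective. By straightening \cite[\S2.4.2]{HA}, $\Alg_T(\Mon(\Ss))$ is therefore the $\infty$-category of cocartesian fibrations of $\infty$-operads $Q\to T$ with an essentially surjective cocartesian section $s$. Every cocartesian operation of such a $Q$ is equivalent to some $s(b)$. So any map over and under $T$ preserves cocartesian operations. We obtain a full embedding
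\[
\Alg_T(\Mon(\Ss))\to\Alg_{T^+}(\Ss)_{1/},
\]
whose image consists of those $\Oo$ for which every $s(b)$ is cocartesian.

The last condition says that all the maps $\Oo_a\to\Oo_{a\circ_ib}$ are equivalences. By the two-out-of-three property in $\Oo_{1_{t(a)}}\to\Oo_a\to\Oo_{a\circ_ib}$, it holds exactly when $\Oo^\bullet$ inverts $\iota_x$ for all output flags $x$.

Suppose that it holds, and let $A$ be the corresponding $T$-algebra in monoids, with $A_c=\Oo_{1_c}$. For an input $i$ of $b$, the composite $\Oo_{1_{c_i}}\to\Oo_b\sim\Oo_{1_c}$ is cocartesian transport along $b$ with identities in the other inputs. This is the map $A_{c_i}\to A_c$. So $A$ is locally constant exactly when $\Oo^\bullet$ also inverts $\iota_i$ for all inputs $i$.

In that case $\Oo^\bullet$ inverts the morphisms $b\to a\circ_ib$ as well, since $1_{t(b)}\to b\to a\circ_ib$ equals $1_{t(b)}\to a\to a\circ_ib$. It therefore inverts all morphisms of $\Tw(T)$, which is what it means for the $T^+$-algebra $\Oo$ to be locally constant. The lemma now follows from $\Alg_T(\Mon(\Ss))\simeq\Mon(\Alg_T(\Ss)_{1/})$.
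\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
The $\infty$-category $\mathcal L(T_0)$ is that of pointed spaces. Lemma \ref{lc} and Dunn additivity \cite[Theorem 5.1.2.2]{HA} give
\[
\mathcal L(T_m)\simeq\Alg_{\Ee_m}(\Ss).
\]
Under this equivalence the forgetful functor to $\Ss$ is evaluation at the colour $g_m$, where $g_0$ is the colour of $T_0$ and $g_{j+1}=1_{g_j}$.

The tensor product $T_m\otimes E_0$ is the reflection of $T_m$ into unital $\infty$-operads \cite[Proposition 2.3.1.9]{HA}. It has no new colours, and its algebras in $\Ss$ are the $T_m$-algebras under $1$. In it, each pair $(b,i)$ defines a unary operation, by composing $b$ with nullary operations at the other inputs. Let $L$ be obtained by inverting these unary operations. Then $\Alg_L(\Ss)\simeq\mathcal L(T_m)$, and $\Map_{\Op}(L,Q)\sim\Map_{\Op}(T_m,Q)$ for every special $Q$.

A morphism $b\to b'$ of $\Tw(T_m)$ gives an equivalence $t(b)\to t(b')$ in $L$. Since $\Tw(T_m)$ is connected, all colours of $L$ are equivalent to $g_m$. So $L$ and $\Ee_m$ both receive an essentially surjective map from a point, and the associated monads on $\Ss$ are equivalent. By Haugseng's theorem \cite{Hau}, an $\infty$-operad with an essentially surjective map from a space is determined by its monad for algebras in spaces. Hence $L\simeq\Ee_m$, and we take $f$ to be $T_m\to L$.
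\end{proof}

\section{Second cofinality theorem}

Represent $f$ by a map of simplicial operads to $\Ee_m$ from the standard resolution $\widetilde{T_m}$, viewed as a coloured operad. A weak $\Ee_m$-bimodule $\mathcal N$ restricts along $f$ to a homotopy coherent diagram $b\mapsto\mathcal N(\inp(b))$ on $\Tw(T_m)$. The homotopy limit of this diagram is the space of maps of weak $\widetilde{T_m}$-bimodules $\widetilde{T_m}\to f^*\mathcal N$.

\begin{theorem}\label{second}
For every weak $\Ee_m$-bimodule $\mathcal N$, restriction along $f$ is an equivalence
\[
\Map_{\WBimod}(\Ee_m,\mathcal N)\to\holim_{b\in\Tw(T_m)}\mathcal N(\inp(b)).
\]
\end{theorem}

\begin{proof}
We express both sides as spaces of maps into a special $\infty$-operad. Let $\mathsf{Tr}$ be the dendroidal category and $N_d$ the dendroidal nerve. We identify a tree with the presheaf it represents. Let $\mathsf W$ be the simplicial category whose diagrams are the weak $\Ee_m$-bimodules. Its objects are finite sets. A morphism $J\to K$ consists of a partition $K=K_0\amalg\coprod_{j\in J}K_j$ and operations in $\Ee_m(K_0\amalg\{*\})$ and in each $\Ee_m(K_j)$.

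\emph{Step 1.} For a dendroidal space $Y$ over $N_d\Ee_m$ define a weak bimodule
\[
\Phi(Y)=\hocolim_{\tau\in\mathsf{Tr}^{op}}\ Y(\tau)\times\mathsf W(\lambda\tau,-),
\]
where $\lambda\tau$ is the set of leaves. Here an element of $Y(\tau)$ decorates $\tau$ by operations of $\Ee_m$. Given $\sigma\to\tau$, the decorations outside the image of $\sigma$ compose to a morphism $\lambda\sigma\to\lambda\tau$ of $\mathsf W$, with which we precompose.

The functor $\Phi$ preserves levelwise equivalences and homotopy colimits. By the adjoint functor theorem there is a dendroidal space $Y_{\mathcal N}$ over $N_d\Ee_m$ with
\[
\Map_{/N_d\Ee_m}(Y,Y_{\mathcal N})\sim\Map(\Phi Y,\mathcal N).
\]

\emph{Step 2.} Let $g:P\to\Ee_m$ be a map from a $\Sigma$-free simplicial operad. The derived extension $\mathbb Lg_!P$ of the weak bimodule $P$ is given by a bar construction. It is the diagonal of
\[
k\mapsto\hocolim_{b\in\Tw(P_k)^{op}}\mathsf W_k(\inp(b),-).
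\]
The category of elements of $N_dP_k$ is equivalent to $\Tw(P_k^+)$. So $\Phi(N_dP)$ is given by the same formula, with the diagram restricted along $t$. All $t/b$ are contractible by Lemma \ref{tlemma}. Thus, naturally in $P$ over $\Ee_m$,
\begin{equation}\label{phi}
\Phi(N_dP)\sim\mathbb Lg_!P.
\end{equation}

\emph{Step 3.} Let $\eta$ be the edge and $\kappa_r$ the corolla with $r$ inputs. Let $S$ consist of the maps $\eta\to\kappa_0$ and $\kappa_1\to\eta$ and of all spine inclusions. We claim that $\Phi$ inverts each of them, for every structure map to $N_d\Ee_m$.

The twisted arrow category of the operad generated by a tree $\tau$ is the poset $\Sub(\tau)$ of its subtrees. By (\ref{phi}), $\Phi(\tau)$ is the derived left Kan extension of the terminal diagram along $\Sub(\tau)\to\mathsf W$. The edge is initial in $\Sub(\kappa_0)$, which settles $\eta\to\kappa_0$. The poset $\Sub(\kappa_1)$ is contractible, which settles $\kappa_1\to\eta$.

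The spine of $\tau$ is the homotopy colimit of its edges and corollas $\sigma$. Extend the terminal diagram along $\Sub(\sigma)\subset\Sub(\tau)$. Its value at $\rho$ is contractible if $\sigma$ meets $\rho$, and empty otherwise. The homotopy colimit over $\sigma$ of these values is the nerve of the poset of edges and corollas which meet $\rho$. This is a nonempty connected subgraph of the incidence graph of the tree $\tau$, so it is contractible. The claim follows by extending further to $\mathsf W$.

\emph{Step 4.} The dendroidal space $N_d\Ee_m$ is $S$-local, because $\Ee_m(0)$ and $\Ee_m(1)$ are contractible. For $A\to B$ in $S$, the map $\Map(B,Y_{\mathcal N})\to\Map(A,Y_{\mathcal N})$ thus lies over an equivalence. By Step 3 it is an equivalence on fibres. Hence $Y_{\mathcal N}$ is $S$-local.

An $S$-local object is a dendroidal Segal space with contractible spaces of nullary operations and with constant underlying simplicial space. In particular it is complete, and it is a special $\infty$-operad. Apply Theorem \ref{first} to $Y_{\mathcal N}$ and to $\Ee_m$, and take fibres over the identity of $\Ee_m$. We obtain
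\[
\Map_{/N_d\Ee_m}(N_d\Ee_m,Y_{\mathcal N})\sim\Map_{/N_d\Ee_m}(N_d\widetilde{T_m},Y_{\mathcal N}).
\]
By (\ref{phi}) this is the map in the statement.
\end{proof}

\section{Delooping theorems for long knots}

A one-coloured symmetric operad $Q$ defines a $T_{m+1}$-algebra $\Oo$, with $\Oo_b=Q(\inp(b))$ for each operation $b$ of $T_m$. A map $\Ee_m\to Q$ gives, through $f$, a map to $\Oo$ from the standard resolution of the terminal algebra. So $\Oo^\bullet$ is defined as a homotopy coherent diagram on $\Tw(T_m)$.

\begin{theorem}\label{reduced}
Let $\Ee_m\to Q$ be a map of one-coloured simplicial operads, with $Q(0)$ and $Q(1)$ contractible. Then $\Map_{\Alg_{T_{m+1}}}(1,\Oo)\sim\Map_{\Op}(\Ee_m,Q)$, and
\[
\holim_{\Tw(T_m)}\Oo^\bullet\sim\Omega^{m+1}\Map_{\Alg_{T_{m+1}}}(1,\Oo).
\]
\end{theorem}

\begin{proof}
By adjunction, $\Map_{\Alg_{T_{m+1}}}(1,\Oo)$ is the space of operad maps $T_m\to Q$ with the map on colours fixed. The $\infty$-groupoid of colours of $Q$ is contractible, so this space is $\Map_{\Op}(T_m,Q)$. Since $Q$ is special, Theorem \ref{first} gives the first equivalence.

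Theorem \ref{second} and Corollary \ref{cubescor}, whose base is here $Q(0)\sim1$, give
\[
\holim\Oo^\bullet\sim\Map_{\WBimod}(\Ee_m,Q)\sim\Omega^{m+1}\Map_{\Op}(\Ee_m,Q).\qedhere
\]
\end{proof}

This proof does not use the sufficient condition of Theorem \ref{A}, and we make no claim about the individual spaces $\Oo\langle c\rangle$ for these algebras.

\begin{proof}[Proof of Theorem \ref{C}]
For $d\ge m+3$, Arone and Turchin \cite{AT} proved that
\[
\overline{Emb}(\mathbb R^m,\mathbb R^d)\sim\Map_{\WBimod}(\Ee_m,\Ee_d).
\]
Apply Theorems \ref{second} and \ref{reduced} to the standard map $\Ee_m\to\Ee_d$.
\end{proof}

For $m=1$ this is Sinha's cosimplicial model with its double delooping. For $m=2$ it expresses the space of long $2$-knots modulo immersions as a homotopy limit, over planar trees, of configuration spaces labelled by the vertices. It also identifies this space with a triple loop space of maps of hyperoperads.

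\end{document}
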